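\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm, enumerate}

\newcommand{\Mat}{\operatorname{M}}
\newcommand{\Mats}{\operatorname{S}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Vect}{\operatorname{span}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\codim}{\operatorname{codim}}
\renewcommand{\setminus}{\smallsetminus}
\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\def\calL{\mathcal{L}}
\def\calS{\mathcal{S}}
\def\calT{\mathcal{T}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\title{A short proof of the classification of range-compatible homomorphisms on large matrix spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

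\begin{document}

\maketitle

\begin{abstract}
Consider a linear space $\calS$ of operators between two finite-dimensional vector spaces $U$ and $V$ over a field $\K$.
A range-compatible homomorphism on $\calS$ is an additive map that sends each operator to a vector of its range.
De Seguins Pazzis determined these maps when $\codim \calS \leq 2\dim V-3$ and $\#\K>2$, and when
$\codim \calS \leq 2\dim V-4$ and $\#\K=2$.

We give a short and self-contained proof of his classification, including the non-linear maps, the exceptional spaces in
characteristic $2$ and the field with two elements. One dimension count reduces the problem to matrices with two rows.
The proof uses neither induction nor the theory of spaces of matrices with bounded rank.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Definitions and earlier work}

We fix a field $\K$ and two finite-dimensional vector spaces $U$ and $V$ over it. We put $p:=\dim U$ and $n:=\dim V$, and we assume that $n \geq 2$.
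The letter $\calS$ always stands for a linear subspace of the space $\calL(U,V)$ of linear maps from $U$ to $V$, and $\codim \calS$ for its codimension there.
By a homomorphism we mean an additive map.

\begin{Def}
A map $F : \calS \rightarrow V$ is \textbf{range-compatible} if $F(s) \in \im s$ for every $s \in \calS$.
It is \textbf{local} if it has the form $s \mapsto s(z)$ for a fixed $z \in U$.
\end{Def}

Local maps are range-compatible, and one asks whether there are any others.
On $\calL(U,V)$ there are no other linear ones, a fact that can be traced to Dieudonn\'e \cite{Dieudonne}.
While studying spaces of matrices with bounded rank, de Seguins Pazzis extended this to $\codim \calS \leq n-2$
\cite[Lemma 8]{dSPclass}. He later found the optimal bound.

\begin{theo}[Theorem 1.2 of \cite{dSPRC1}]\label{theolin}
Suppose that $\#\K>2$ and $\codim \calS \leq 2n-3$, or that $\#\K=2$ and $\codim \calS \leq 2n-4$.
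Then all range-compatible linear maps on $\calS$ are local.
\end{theo}

Over $\F_2$ homomorphisms are linear, so Theorem \ref{theolin} covers them all. Over the other fields,
they are described by the main theorem of \cite{dSPRC1}, which is Theorem \ref{theoclass} below.
Our goal is a simpler proof of these two theorems.

The theory has since been extended to codimension $2n-3$ over $\F_2$ \cite{dSPRC2}, a case that is excluded from both theorems
and that we do not treat, to affine and quasi-range-compatible maps \cite{dSPRCaffine}, and to spaces of symmetric, alternating or Hermitian matrices
\cite{dSPRCsym,dSPHermitian}. As far as we know, the original proofs of Theorems \ref{theolin} and \ref{theoclass} have remained the only ones.

\subsection{Additional notation}

Dual spaces are written $U^*$ and $V^*$. For $x \in U$ we put $x^\bot:=\{\xi \in U^* : \xi(x)=0\}$.
A plane is a $2$-dimensional linear subspace, and hyperplanes are linear.
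We often use the fact that, over any field, the complement of a hyperplane spans the whole space.

Composition and evaluation are written by juxtaposition. Thus, for $g \in V^*$, $s \in \calS$, $x \in U$ and $F : \calS \rightarrow V$, we have
$$gs \in U^*, \qquad gsx \in \K, \qquad gF : \calS \rightarrow \K.$$
One should think of $gs$ as a row of $s$, and of $gF(s)$ as the corresponding entry of $F(s)$.

For $1 \leq r \leq \min(n,p)$, we write $\Mats_r(\K) \vee \Mat_{n-r,p-r}(\K)$ for the space of $n \times p$ matrices
$$M=(m_{i,j})=\begin{bmatrix} A & C \\ 0 & B \end{bmatrix}$$
in which $A$ is a symmetric $r \times r$ matrix and $B$, $C$ are arbitrary. Its codimension is
\begin{equation}\label{codimsym}
\binom{r}{2}+r(n-r)=(n-1)+(n-2)+\cdots+(n-r).
\end{equation}

\subsection{The classification theorem}

\begin{Def}
A homomorphism $\alpha : \K \rightarrow \K$ is a \textbf{root-linear form} if $\alpha(t^2a)=t\,\alpha(a)$ for all $t,a \in \K$.
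\end{Def}

Taking $t=-1$ shows that non-zero root-linear forms occur only in characteristic $2$.
Taking $t \notin \{0,1\}$ shows that, if $\#\K>2$, a root-linear form that is also linear is zero.

\begin{Def}
The space $\calS$ is of \textbf{Type 1} if $\dim \calS x=1$ for some $x \in U$.
Suppose now that $\K$ has characteristic $2$ and that some bases represent $\calS$ by $\Mats_r(\K) \vee \Mat_{n-r,p-r}(\K)$.
Then $\calS$ is of \textbf{Type 2} if $r=2$, and of \textbf{Type 3} if $r=n=3$.
\end{Def}

\begin{theo}[Second Classification Theorem, Theorem 1.6 of \cite{dSPRC1}]\label{theoclass}
Suppose that $\#\K>2$ and $\codim \calS \leq 2n-3$. Let $F : \calS \rightarrow V$ be a homomorphism.
\begin{enumerate}[(a)]
\item If $F$ is range-compatible and linear, it is local.
\item If $F$ is range-compatible and $\calS$ is not of Type 1, 2 or 3, then $F$ is local.
\item Let $\calS$ be of Type 1, and let $x$ be any vector with $\dim \calS x=1$. Then $F$ is range-compatible if and only if it differs by a local map from
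$s \mapsto \beta(sx)$ for some homomorphism $\beta : \calS x \rightarrow \calS x$.
\item Let $\calS$ be of Type $r \in \{2,3\}$, and take any bases that represent it by $\Mats_r(\K) \vee \Mat_{n-r,p-r}(\K)$.
Then $F$ is range-compatible if and only if it differs by a local map from
\begin{equation}\label{diagonalmap}
M \longmapsto \begin{bmatrix} \alpha(m_{1,1}) & \cdots & \alpha(m_{r,r}) & 0 & \cdots & 0 \end{bmatrix}^T
\end{equation}
for some root-linear form $\alpha$.
\end{enumerate}
\end{theo}

Our point (d) merges points (d) and (e) of the original statement.
Spaces of the three types have codimension at least $n-1$. Hence Theorems \ref{theolin} and \ref{theoclass} also contain the
First Classification Theorem of \cite{dSPRC1}: over any field, range-compatible homomorphisms are local when $\codim \calS \leq n-2$.

\subsection{Strategy of proof, and plan of the article}

The proof in \cite{dSPRC1} is an induction on $n$, in which $V$ is divided by suitably chosen lines.
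It requires a separate study of several spaces with $n=3$ and a long case analysis in characteristic $2$, and it relies on
Atkinson and Lloyd's classification of spaces of matrices of rank at most $2$ \cite{AtkLloydPrim}.

We start instead from one row. Up to a trivial reduction, there is a form $f \in V^*$ whose row $fs$ takes all values in $U^*$.
There are $n-1$ other rows, and $\calS$ is defined by fewer than $2(n-1)$ equations. It follows that,
for every $g$ outside some hyperplane, the rows $fs$ and $gs$ are tied by at most one equation (Section \ref{techniques}).
On two such rows, a range-compatible homomorphism $F$ can be computed directly (Section \ref{tworowssection}).
The answers for the various $g$ agree, because they can be read from the common row $fs$.
This settles the linear case (Section \ref{linearsection}).
In the non-linear case, the same equations combine into a linear map $L : V^* \rightarrow U$ such that $sL$ is symmetric for all $s \in \calS$,
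and the type of $\calS$ is the rank of $L$ (Section \ref{nonlinearsection}).

No outside result is used beyond elementary linear algebra, but several ideas come from \cite{dSPRC1}.
These are the use of the orthogonal of $\calS$; the observation that each entry of $F(s)$ depends only on the corresponding row (Lemma 2.7 there);
the division of the case $n=2$ according to the rank of the equation (Section 5.1 there); and the functional equation \eqref{functional} with its
polarization (Section 3.2 there). Our proof that \eqref{diagonalmap} is range-compatible extends an argument given for perfect fields in Section 3.1 of that article.
Reductions to $2 \times 2$ matrices are used for full spaces of symmetric or Hermitian matrices in \cite{dSPRC1,dSPHermitian},
and rows that take all values are used in \cite[Section 3.2]{dSPRCaffine} in codimension at most $n-1$.
What we add is the count that makes two rows sufficient up to codimension $2n-3$, and the derivation of all the exceptional spaces from $L$.

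\section{Main techniques}\label{techniques}

\subsection{Relations between rows}

A vector lies in $\im s$ exactly when it is annihilated by all the forms that annihilate $\im s$. Hence $F : \calS \rightarrow V$ is range-compatible if and only if
\begin{equation}\label{RC}
\forall g \in V^*, \; \forall s \in \calS, \qquad gs=0 \; \Longrightarrow \; gF(s)=0.
\end{equation}
For a range-compatible homomorphism, $gF(s)$ is therefore an additive function of $gs$.

We identify $V^* \otimes U$ with the dual of $\calL(U,V)$, the tensor $g \otimes x$ being the form $s \mapsto gsx$.
Let $\calT \subset V^* \otimes U$ be the annihilator of $\calS$, so that $\dim \calT=\codim \calS$. For a linear subspace $A$ of $V^*$, put
$$\calT_A:=\calT \cap (A \otimes U).$$
This is the space of those equations of $\calS$ that involve only the rows $gs$ with $g \in A$.
We write $\calT_f$ if $A=\K f$, and $\calT_{f,g}$ if $A=\Vect(f,g)$.

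\begin{Def}
A non-zero form $f \in V^*$ is \textbf{free} if $\calT_f=\{0\}$ or, equivalently, if $f\calS=U^*$.
A map $F : \calS \rightarrow V$ is \textbf{local on} a subspace $A$ of $V^*$ if there is $z \in U$ such that $gF(s)=gsz$ for all $g \in A$ and $s \in \calS$.
\end{Def}

Being local on $V^*$ is the same as being local.

\begin{lemma}[Gluing Lemma]\label{gluing}
If $F$ is local on each member of a family of subspaces of $V^*$ that contain a common free form $f$, then $F$ is local on their sum.
\end{lemma}

\begin{proof}
Since $f\calS=U^*$, at most one vector $z$ satisfies $fF(s)=fsz$ for all $s \in \calS$. So the same vector serves for all the subspaces.
\end{proof}

\subsection{The counting lemma}

\begin{lemma}[Counting Lemma]\label{counting}
Let $A$ be a subspace of codimension $m$ in $V^*$ such that $\dim \calT<\dim \calT_A+2m$. Then there is a hyperplane $H$ of $V^*$ containing $A$ such that
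$$\forall g \in V^* \setminus H, \qquad \dim \calT_{A+\K g} \leq \dim \calT_A+1.$$
\end{lemma}

\begin{proof}
Otherwise the forms that violate this inequality span $V^*$ modulo $A$. Choose $g_1,\dots,g_m$ among them whose classes $\overline{g_i}$ form a basis of $V^*/A$.
The projection $\pi : V^* \otimes U \rightarrow (V^*/A) \otimes U$ has kernel $A \otimes U$, so it maps
$\calT_{A+\K g_i}$ onto a subspace of $\overline{g_i} \otimes U$ of dimension at least $2$.
The sum of the spaces $\overline{g_i} \otimes U$ is direct. Hence $\dim \calT-\dim \calT_A=\dim \pi(\calT) \geq 2m$, a contradiction.
\end{proof}

Taking $A=\K f$ gives the case that we need most.

\begin{cor}\label{hyperplane}
If $\codim \calS \leq 2n-3$ and $f$ is free, there is a hyperplane $H$ of $V^*$ containing $f$ such that $\dim \calT_{f,g} \leq 1$ for all $g \notin H$.
\end{cor}

\subsection{Existence of a free form}\label{freesection}

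\begin{lemma}\label{freelemma}
If $\codim \calS \leq 2n-3$ and no form is free, then $\calS x=\{0\}$ for some non-zero $x \in U$.
\end{lemma}

\begin{proof}
The Counting Lemma with $A=\{0\}$ gives a form $f \neq 0$ with $\dim \calT_f \leq 1$. As $f$ is not free, $\calT_f$ is spanned by a tensor $f \otimes x$ with $x \neq 0$.
The same lemma with $A=\K f$ gives a hyperplane $H$ containing $f$ such that $\dim \calT_{f,g} \leq 2$ for all $g \notin H$.

Let $g \notin H$. Since $g$ and $f+g$ are not free, $\calT_{f,g}$ contains non-zero tensors $g \otimes x'$ and $(f+g) \otimes x''$.
It is then spanned by $f \otimes x$ and $g \otimes x'$, so
$$(f+g) \otimes x''=a\,f \otimes x+b\,g \otimes x'$$
for some scalars $a,b$. Thus $ax=x''=bx'$, whence $\K x'=\K x$ and $g \otimes x \in \calT$.
The forms $g \notin H$ therefore vanish on $\calS x$, and they span $V^*$.
\end{proof}

Put $U_0:=\{x \in U : \calS x=\{0\}\}$. We may view $\calS$ as a subspace $\overline{\calS}$ of $\calL(U/U_0,V)$.
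This changes neither the range-compatible maps nor the local ones, and
\begin{equation}\label{reduction}
\codim \overline{\calS}=\codim \calS-n\dim U_0.
\end{equation}
By Lemma \ref{freelemma}, \emph{the space $\overline{\calS}$ has a free form whenever $\codim \calS \leq 2n-3$.}

\subsection{Symmetrizers and the exceptional maps}\label{symsection}

\begin{Def}
A \textbf{symmetrizer} of $\calS$ is a linear map $L : V^* \rightarrow U$ such that $gsLh=hsLg$ for all $s \in \calS$ and $g,h \in V^*$.
Equivalently, $\calT$ contains all the tensors $g \otimes Lh-h \otimes Lg$.
\end{Def}

Any linear map $L : V^* \rightarrow U$ of rank $r \geq 1$ is given, in suitable bases $(g_i)$ of $V^*$ and $(x_j)$ of $U$, by
\begin{equation}\label{normalform}
Lg_i=x_i \quad (i \leq r), \qquad Lg_i=0 \quad (i>r).
\end{equation}
Represent $s \in \calS$ by the matrix with entries $m_{i,j}=g_isx_j$. The conditions $g_isLg_j=g_jsLg_i$ say that
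$m_{i,j}=m_{j,i}$ for $i,j \leq r$ and that $m_{i,j}=0$ for $j \leq r<i$. So \emph{$L$ is a symmetrizer if and only if these bases
represent $\calS$ by a subspace of $\Mats_r(\K) \vee \Mat_{n-r,p-r}(\K)$.}

Let $L$ be a symmetrizer and $\alpha$ be a root-linear form, in characteristic $2$. For each $s \in \calS$, the map
$g \mapsto gsLg$ is additive, so $g \mapsto \alpha(gsLg)$ is a linear form on $V^*$. We can thus define a homomorphism $\Delta_{L,\alpha} : \calS \rightarrow V$ by
$$\forall g \in V^*, \qquad g\Delta_{L,\alpha}(s)=\alpha(gsLg).$$
It satisfies \eqref{RC}, and in the bases of \eqref{normalform} it is the map \eqref{diagonalmap}.
This proves the ``if" part of Theorem \ref{theoclass}(d).

The ``if" part of Theorem \ref{theoclass}(c) is immediate: $\beta(sx)=0$ when $sx=0$, and otherwise $\beta(sx) \in \calS x=\K\, sx \subset \im s$.

\section{Range-compatible homomorphisms on two rows}\label{tworowssection}

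In this section, $F$ is a range-compatible homomorphism on $\calS$, the form $f$ is free, and $g \in V^* \setminus \K f$ satisfies $\dim \calT_{f,g} \leq 1$. We write
$$\calT_{f,g}=\K\,(g \otimes x-f \otimes x').$$
As $f$ is free, $x=0$ forces $x'=0$. So either $x' \in \K x$, or $x$ and $x'$ are linearly independent. The latter means that $\calT_{f,g}$ is spanned by a tensor of rank $2$.

\begin{lemma}[Two Rows Lemma]\label{tworows}
There are a vector $z \in U$ and a homomorphism $\alpha : \K \rightarrow \K$ such that, for all $s \in \calS$,
$$fF(s)=fsz+\alpha(fsx)$$
and:
\begin{enumerate}[(i)]
\item if $x'=\lambda x$ with $\lambda \in \K$, then $gF(s)=gsz+\lambda\,\alpha(fsx)$;
\item if $x$ and $x'$ are independent, then $gF(s)=gsz+\alpha(gsx')$ and $\alpha$ is root-linear.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), replacing $g$ with $g-\lambda f$ allows us to assume that $\lambda=0$ and $x'=0$.

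Write $fF(s)=\varphi(fs)$ and $gF(s)=\psi(gs)$, where $\varphi : U^* \rightarrow \K$ and $\psi : g\calS \rightarrow \K$ are additive.
By duality, the pairs $(fs,gs)$ with $s \in \calS$ are exactly the pairs $(\xi,\eta) \in U^* \times U^*$ such that $\eta(x)=\xi(x')$.
For such a pair with $\eta=t\xi$, where $t \in \K$, we apply \eqref{RC} to the form $g-tf$ and obtain
\begin{equation}\label{basic}
\psi(t\xi)=t\,\varphi(\xi) \qquad \text{whenever } t\,\xi(x)=\xi(x').
\end{equation}
In particular, $\varphi$ and $\psi$ coincide and are linear on $N:=x^\bot \cap (x')^\bot$.

\vskip 2mm
\noindent \textbf{Case (i).} Here $N=x^\bot=g\calS$. Choose $z \in U$ such that $\varphi(\xi)=\psi(\xi)=\xi(z)$ for all $\xi \in N$.
Then $gF(s)=gsz$. The additive map $\xi \mapsto \varphi(\xi)-\xi(z)$ vanishes on $x^\bot$, so it has the form $\xi \mapsto \alpha(\xi(x))$.

\vskip 2mm
\noindent \textbf{Case (ii).} Choose $e,e' \in U^*$ with $e(x)=e'(x')=1$ and $e(x')=e'(x)=0$. For $\xi=ae+ate'$, identity \eqref{basic} reads
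\begin{equation}\label{functional}
\forall a,t \in \K, \qquad \psi(ate)+\psi(at^2e')=t\,\varphi(ae)+t\,\varphi(ate').
\end{equation}
Write this at $(a,t+1)$, and subtract its instances at $(a,t)$ and $(a,1)$. What remains is
$$t\,\varphi(ae')=\psi(2ate')-\varphi(ate').$$
The right-hand side depends only on the product $at$. Comparing $(a,1)$ with $(1,a)$ gives $\varphi(ae')=a\,\varphi(e')$.
Hence $\varphi$ is linear on $N \oplus \K e'=x^\bot$.

The form $g$ is also free in this case, so we may exchange $(f,x)$ with $(g,x')$, and $\psi$ is linear on $(x')^\bot$.
As $\varphi$ and $\psi$ agree on $N$, there is $z \in U$ such that evaluation at $z$ coincides with $\varphi$ on $x^\bot$ and with $\psi$ on $(x')^\bot$. Therefore
$$\varphi(\xi)=\xi(z)+\alpha(\xi(x)) \quad \text{and} \quad \psi(\xi)=\xi(z)+\alpha'(\xi(x')) \qquad (\xi \in U^*)$$
for some homomorphisms $\alpha,\alpha' : \K \rightarrow \K$. Now \eqref{functional} becomes $\alpha'(at^2)=t\,\alpha(a)$.
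Taking $t=1$ gives $\alpha'=\alpha$, and so $\alpha$ is root-linear.
\end{proof}

\begin{cor}\label{tworowslinear}
If $fF$ is linear, then $F$ is local on $\Vect(f,g)$, except possibly when $\#\K=2$ and $\calT_{f,g}$ is spanned by a tensor of rank $2$.
\end{cor}

\begin{proof}
The map $s \mapsto \alpha(fsx)$ is linear, so $\alpha(fsx)=\mu\,fsx$ for a fixed scalar $\mu$.
In case (i) we have $\lambda\,fsx=gsx$, so $F$ is local on $\Vect(f,g)$ with the vector $z+\mu x$.
In case (ii), $\alpha=\mu \id$ is both linear and root-linear, so it vanishes if $\#\K>2$.
\end{proof}

\section{Range-compatible linear maps}\label{linearsection}

We now prove Theorem \ref{theolin}. After replacing $\calS$ with $\overline{\calS}$, we may assume that there is a free form (Section \ref{freesection}).

\subsection{Fields with more than $2$ elements}

For these fields, Theorem \ref{theolin}, which is also Theorem \ref{theoclass}(a), follows from a stronger statement.

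\begin{prop}\label{rigidity}
Suppose that $\#\K>2$ and $\codim \calS \leq 2n-3$. Let $F$ be a range-compatible homomorphism on $\calS$.
If $fF$ is linear for one free form $f$, then $F$ is local.
\end{prop}

\begin{proof}
Take $H$ as in Corollary \ref{hyperplane}. By Corollary \ref{tworowslinear}, $F$ is local on $\Vect(f,g)$ for every $g \notin H$.
These planes have sum $V^*$, and the Gluing Lemma applies.
\end{proof}

\subsection{The field with $2$ elements}

Let $\K=\F_2$ and $\codim \calS \leq 2n-4$, and suppose that $F$ is range-compatible, linear and non-local.
By Corollary \ref{hyperplane} and the Gluing Lemma, $F$ fails to be local on some plane $P$ that contains a free form and satisfies $\dim \calT_P \leq 1$.
By Corollary \ref{tworowslinear}, $\calT_P$ is spanned by a tensor of rank $2$. In particular, the three non-zero forms of $P$ are free.

Since $\dim \calT<1+2(n-2)$, the Counting Lemma applies to $A=P$. It gives a $3$-dimensional subspace $E \supset P$ of $V^*$ with $\dim \calT_E \leq 2$.
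Thus $\calT_E \setminus \calT_P$ has at most two elements.

Let $Q \neq P$ be a plane of $E$. The line $P \cap Q$ is spanned by a free form, so $\calT_P \cap \calT_Q=\calT_{P \cap Q}=\{0\}$ and hence $\dim \calT_Q \leq 1$.
By Corollary \ref{tworowslinear}, $F$ is local on $Q$ unless $\calT_Q$ contains a tensor of rank $2$.
Such a tensor belongs to $\calT_E \setminus \calT_P$, and it determines $Q$, which is its range when it is viewed as a map $U^* \rightarrow V^*$.
So $F$ is local on all but at most two of the planes $Q$.

The six planes $Q$ fall into three pairs according to their intersection with $P$. Hence $F$ is local on both planes of some pair.
By the Gluing Lemma, $F$ is local on their sum $E$, and therefore on $P$. This contradiction completes the proof of Theorem \ref{theolin}.

\section{Non-linear range-compatible homomorphisms}\label{nonlinearsection}

In this section $\#\K>2$ and $\codim \calS \leq 2n-3$.

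\subsection{Construction of a symmetrizer}

\begin{prop}\label{mainprop}
Suppose that $\calS$ has a free form, and let $F$ be a non-local range-compatible homomorphism on $\calS$.
Then the symmetrizers of $\calS$ form a $1$-dimensional space $\K L$, and one of the following holds.
\begin{enumerate}[(1)]
\item $\im L=\K x$ for a vector $x$ with $\dim \calS x=1$, and $F$ differs by a local map from $s \mapsto \beta(sx)$ for some homomorphism
$\beta : \calS x \rightarrow \calS x$.
\item $\rk L \geq 2$, the field has characteristic $2$, and $F$ differs by a local map from $\Delta_{L,\alpha}$ for some root-linear form $\alpha$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $f$ be free, take $H$ as in Corollary \ref{hyperplane}, and write $fF(s)=\varphi(fs)$.
By Proposition \ref{rigidity}, the homomorphism $\varphi : U^* \rightarrow \K$ is not linear.

For $g \notin H$, write $\calT_{f,g}=\K\,(g \otimes x_g-f \otimes x'_g)$. By the Two Rows Lemma, $\varphi$ is linear on $x_g^\bot$.
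An additive map that is linear on two subspaces is linear on their sum. So the spaces $x_g^\bot$ are all equal to one hyperplane of $U^*$,
and after rescaling the generators we may assume that all the $x_g$ equal one vector $x \neq 0$.
With this normalization, let $z_g$ and $\alpha_g$ be given by the Two Rows Lemma, so that
\begin{equation}\label{phi}
\forall g \notin H, \; \forall \xi \in U^*, \qquad \varphi(\xi)=\xi(z_g)+\alpha_g(\xi(x)).
\end{equation}

The tensor $g \otimes x$ belongs to the direct sum $\calT \oplus (f \otimes U)$ for all $g \notin H$, and hence for all $g \in V^*$.
So there is a unique map $L : V^* \rightarrow U$ such that $g \otimes x-f \otimes Lg \in \calT$ for all $g$, that is,
\begin{equation}\label{defL}
\forall g \in V^*, \; \forall s \in \calS, \qquad gsx=fsLg.
\end{equation}
By uniqueness, $L$ is linear, $Lf=x$, and $Lg=x'_g$ for $g \notin H$.

Let $L'$ be any symmetrizer, and let $g \notin H$. The tensor $g \otimes L'f-f \otimes L'g$ lies in $\calT_{f,g}$, so
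$L'f=\mu x$ and $L'g=\mu Lg$ for some scalar $\mu$. The first equality shows that $\mu$ does not depend on $g$, and the second then gives $L'=\mu L$.
It remains to show that $L$ is a symmetrizer, and to compute $F$.

\vskip 2mm
\noindent \textbf{Case 1.} $\rk L=1$. \\
There is a vector $y \in V$ such that $Lg=g(y)\,x$ for all $g$, and $f(y)=1$. Identity \eqref{defL} says that $sx=(fsx)\,y$.
As $f$ is free, it follows that $\calS x=\K y$. Moreover $gsLh=g(y)h(y)\,fsx$, so $L$ is a symmetrizer.

Fix $k \in V^* \setminus H$ and put $\beta(ay):=\alpha_k(a)\,y$ for $a \in \K$. The homomorphism $G : s \mapsto F(s)-\beta(sx)$ is range-compatible,
and $fG(s)=fsz_k$ by \eqref{phi}. Proposition \ref{rigidity} shows that $G$ is local, which gives (1).

\vskip 2mm
\noindent \textbf{Case 2.} $\rk L \geq 2$. \\
Some $k \in V^* \setminus H$ satisfies $Lk \notin \K x$. Then $\alpha:=\alpha_k$ is root-linear, and it is non-zero because $\varphi$ is not linear.
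So $\K$ has characteristic $2$. Subtract $s \mapsto sz_k$ from $F$, and accordingly $z_k$ from each $z_g$. We then have $\varphi(\xi)=\alpha(\xi(x))$, and we claim that
\begin{equation}\label{formula}
\forall g \notin H, \; \forall s \in \calS, \qquad gF(s)=\alpha(gsLg).
\end{equation}
Fix $g \notin H$. By \eqref{phi}, $\xi(z_g)=(\alpha-\alpha_g)(\xi(x))$ for all $\xi \in U^*$. Hence $z_g=\mu x$ and $\alpha-\alpha_g=\mu \id$ for some scalar $\mu$.
\begin{itemize}
\item If $Lg \notin \K x$, then $\alpha_g$ is root-linear, hence so is $\mu \id$, and $\mu=0$. Thus \eqref{formula} is part (ii) of the Two Rows Lemma.
\item If $Lg=\lambda x$, then $gsx=\lambda\,fsx$ by \eqref{defL}, and part (i) of the lemma gives
$$gF(s)=\lambda\mu\,fsx+\lambda\,\alpha_g(fsx)=\lambda\,\alpha(fsx)=\alpha(\lambda^2fsx)=\alpha(gsLg).$$
\end{itemize}

Now let $g,h \notin H$. At most one scalar $t$ satisfies $g+th \in H$. As $\#\K>2$, we can choose $t \neq 0$ with $g+th \notin H$.
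Applying \eqref{formula} to the three terms of $(g+th)F=gF+t\,hF$ and using root-linearity, we find
$$\forall s \in \calS, \qquad \alpha\bigl(t\,(gsLh+hsLg)\bigr)=0.$$
Since $s$ may be multiplied by any scalar and $\alpha \neq 0$, this forces $gsLh+hsLg=0$, that is, $gsLh=hsLg$.
By bilinearity, the last equality holds for all $g,h \in V^*$. So $L$ is a symmetrizer, and \eqref{formula} shows that $F=\Delta_{L,\alpha}$, because $V^* \setminus H$ spans $V^*$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{theoclass}}

Point (a) and the ``if" parts of (c) and (d) have been proved. The remaining assertions are trivial for local maps,
so let $F$ be a non-local range-compatible homomorphism on $\calS$.

Proposition \ref{mainprop} applies to $\overline{\calS}$, which therefore has a non-zero symmetrizer.
By Section \ref{symsection} and \eqref{codimsym}, $\codim \overline{\calS} \geq n-1$. As $\codim \calS \leq 2n-3$, formula \eqref{reduction} forces $U_0=\{0\}$.
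So the proposition applies to $\calS$ itself. Let $L$ be the symmetrizer that it provides.

\vskip 2mm
\noindent \textbf{Point (b).} Put $r:=\rk L$. If $r=1$, then $\calS$ is of Type 1. If $r \geq 2$, then $\K$ has characteristic $2$ and $\calS$ is represented
by a subspace of $\Mats_r(\K) \vee \Mat_{n-r,p-r}(\K)$. By \eqref{codimsym},
$$(n-1)+(n-2)+\cdots+(n-r) \leq \codim \calS \leq (n-1)+(n-2).$$
Hence $r=2$ or $r=n=3$, and both inequalities are equalities. So $\calS$ is represented by the whole of that matrix space, and it is of Type 2 or 3.

\vskip 2mm
\noindent \textbf{Point (c).} Let $x_0$ be any vector with $\calS x_0=\K y_0$ and $y_0 \neq 0$. Then $g \mapsto g(y_0)\,x_0$ is a non-zero symmetrizer, so $\im L=\K x_0$.
Thus conclusion (1) of the proposition holds, with $x=\mu x_0$ for some $\mu \neq 0$. The map $s \mapsto \beta(\mu\,sx_0)$ has the required form.

\vskip 2mm
\noindent \textbf{Point (d).} Through \eqref{normalform}, the given basis of $U$ and the dual of the given basis of $V$ define a symmetrizer $L_0$ of rank $2$ or $3$.
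So $L=\mu L_0$ with $\mu \neq 0$, and conclusion (2) holds. The form $\alpha_0 : a \mapsto \alpha(\mu a)$ is root-linear,
and $\Delta_{L,\alpha}=\Delta_{L_0,\alpha_0}$ has the form \eqref{diagonalmap} in the given bases.

\vskip 2mm
Theorem \ref{theoclass} is proved.

\begin{Rem}
In Propositions \ref{rigidity} and \ref{mainprop}, the bound on the codimension serves only to produce $H$.
For the space of all symmetric $n \times n$ matrices, every non-zero form is free, $\dim \calT_P=1$ for every plane $P$, and the identity matrix is a symmetrizer.
The same proofs therefore show that, for all $n \geq 2$ and $\#\K>2$, its range-compatible homomorphisms are the sums of a local map and a map \eqref{diagonalmap} with $r=n$.
This recovers Theorem 1.7 of \cite{dSPRC1} for those fields.
\end{Rem}

\end{document}
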